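\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmm}{Main Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fsep}{F^{\mathrm{sep}}}
\newcommand{\Falg}{F^{\mathrm{alg}}}

\title{A short proof of adelic surjectivity for a Drinfeld module of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
Let $r\geqslant 2$, and consider the Drinfeld module over $\F_q(T)$ given by
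$$\phi_T=T+\tau^{r-1}+(-1)^{r-1}T^{q-1}\tau^r.$$
We give a short, elementary proof that its adelic Galois representation maps onto $\GL_r(\widehat{\F_q[T]})$ for every $q\geqslant 3$. Chen proved this when $r$ is an odd prime, $q\equiv 1 \bmod r$, and the characteristic is large in terms of $r$.

\section{Introduction}

The study of large Galois images on torsion points goes back to the following theorem of Serre.

\begin{theorem}[\cite{Ser72}]
For a non-CM elliptic curve over a number field, the Galois action on the torsion points defines a subgroup of finite index in $\GL_2(\widehat{\mathbb{Z}})$.
\end{theorem}

Put $A=\F_q[T]$ and $F=\F_q(T)$. Pink and R\"utsche \cite{PR09} obtained the corresponding result for a rank $r$ Drinfeld $A$-module over $F$ with geometric endomorphism ring $A$: its adelic Galois image has finite index in $\GL_r(\widehat{A})$. For elliptic curves over $\mathbb{Q}$ the index is never $1$, but the function field case behaves differently.

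\begin{ques}
Can one write down, in each rank $r$, a Drinfeld module over $F$ whose adelic Galois image is all of $\GL_r(\widehat{A})$?
\end{ques}

In rank $1$ the Carlitz module is an example \cite{Hay74}. In rank $2$, Zywina found the example $T+\tau-T^{q-1}\tau^2$; see \cite{Zy11} for odd $q\geqslant5$ and \cite{Zy25} for all $q\geqslant 3$. Chen considered $T+\tau^{r-1}+T^{q-1}\tau^r$, first for $r=3$ \cite{Ch22} and then for every odd prime $r$. The main theorem of \cite{Ch21} says that this module has full adelic image if $q\equiv1\bmod r$ and the characteristic exceeds a constant $c(r)$. The same paper suggests that the result should persist in other ranks once the sign $(-1)^{r-1}$ is inserted. Kumar and Shit \cite{KS25} placed the rank $3$ example in an infinite family, for odd $q\geqslant7$. Recently Ray \cite{Ray26} proved that for odd $q$ and any $r\geqslant3$, the adelic image contains $\SL_r(\widehat A)$ for a set of Drinfeld modules of density one, and is full for a set of positive lower density.

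We give a direct proof of Chen's theorem, which also removes its restrictions on the rank and the characteristic.

\begin{thmm}
Let $q\geqslant3$ be a prime power and $r\geqslant 2$ an integer. For the Drinfeld $A$-module $\phi$ over $F$ with
$$\phi_T=T+\tau^{r-1}+(-1)^{r-1}T^{q-1}\tau^r,$$
the adelic representation $\rho_\phi:\Gal(\Fsep/F)\to\GL_r(\widehat A)$ is surjective.
\end{thmm}

For odd $r$ the sign is $+1$, so the main theorem of \cite{Ch21} holds with $c(r)=1$. The hypothesis $q\geqslant3$ is necessary for this module (Remark \ref{q2}).

The proof in \cite{Ch21} has four stages. Irreducibility modulo a prime $\ell$ is obtained from Frobenius polynomials, isogenies and the ramification at infinity. Surjectivity modulo $\ell$ uses Aschbacher's classification, the algebraic group theory of \cite{PR09}, and a theorem of Abhyankar. The result is then lifted to the $\ell$-adic level, and finally the primes are shown to be independent using Goursat's lemma and the automorphisms of $\mathrm{PGL}_r$.

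We work at every level $a\in A$ directly. Fix a place above $T$, and let $W_a$ be the set of $a$-torsion points that are integral there. The argument rests on three observations.
\begin{enumerate}
\item $W_a$ is a hyperplane in $\phi[a]$. When $a$ is prime to $T$ or a power of $T$, inertia supplies every transvection with axis $W_a$.
\item The Galois conjugates of $W_a$ meet only in $0$. Indeed, the norm of a common point lies in $A$, whereas every torsion point has absolute value less than $1$ at infinity.
\item Hence, when $a$ is a prime power, $r$ of these conjugates are the coordinate hyperplanes of a basis. Their transvections include all elementary matrices.
\end{enumerate}
Beyond the basic theory of valuations and of torsion points, we quote only the Weil pairing and the surjectivity theorem for the Carlitz module. As in \cite{Ch21}, these two results serve to compute the determinant.

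Several ingredients come from earlier work. For $a$ prime to $T$, the description of inertia is known: see \cite{Zy11} in rank $2$, \cite[\S3]{Ch21} at prime level, and \cite[\S3]{Ray26} at general level. Like these authors, we bound an inertia orbit by the denominator of a valuation, but we replace their use of Drinfeld--Tate uniformization by a change of variable. Generating $\SL_r$ from conjugate groups of transvections is classical. It appears in rank $2$ in \cite[Proposition 15]{Ser72} and \cite[Proposition 2.2]{Zy25}, and in arbitrary rank in \cite{Ray26}, which is the closest work in method. There, irreducibility is approached through auxiliary primes of good reduction, and a separate argument treats pairs of primes. The main new point here is the second observation, which replaces the whole proof of irreducibility. The estimate at infinity behind it is familiar from local heights \cite{Po95}, and \cite[\S5.1]{Ch21} uses it to rule out torsion points in $\overline{\F}_q(T)$. For powers of $T$ we use the standard device of taking commutators with a scalar, as in Sah's lemma \cite{Sah68}.

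Section 2 fixes notation. Section 3 proves the first observation, Section 4 the third, and Section 5 the second. Section 6 combines them.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item $q\geqslant3$ is a prime power and $r\geqslant2$ is an integer.
\item $Q=q^{r-1}$ and $\varepsilon=(-1)^{r-1}$.
\item $\zeta$ is a fixed element of $\F_q\setminus\{0,1\}$.
\item $A=\F_q[T]$, $F=\F_q(T)$ and $\widehat A=\varprojlim_a A/a$.
\item $a,b,d,\ell$ denote monic elements of $A$, with $\ell$ irreducible.
\item $\Fsep\subset\Falg$ are separable and algebraic closures of $F$.
\item $G_F=\Gal(\Fsep/F)$. Its action extends uniquely to $\Falg$, and it fixes the elements that are purely inseparable over $F$.
\end{itemize}

\subsection{The Drinfeld module and its torsion}

Write $\tau$ for the map $x\mapsto x^q$. Throughout, $\phi$ is the Drinfeld module of the Main Theorem, so that
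$$\phi_T(x)=Tx+x^Q+\varepsilon T^{q-1}x^{qQ}.$$
For $a=\sum c_iT^i$ we have $\phi_a=\sum c_i\phi_{T^i}$, where $\phi_{T^i}$ is the $i$-th iterate of $\phi_T$. Thus $\phi_a(x)\in A[x]$ is separable, and its leading coefficient is a power of $T$ up to sign. Its roots form a free $A/a$-module $\phi[a]$ of rank $r$, on which $T$ acts by $\phi_T$ \cite[Corollary 3.5.3]{Pa23}. The Galois action gives representations
$$\bar\rho_{\phi,a}:G_F\longrightarrow\GL(\phi[a])\cong\GL_r(A/a),$$
whose inverse limit is $\rho_\phi$. As $G_F$ is compact, $\rho_\phi$ is surjective if and only if every $\bar\rho_{\phi,a}$ is. For coprime $a$ and $b$ we have $\phi[ab]=\phi[a]\oplus\phi[b]$, and accordingly $\GL(\phi[ab])=\GL(\phi[a])\times\GL(\phi[b])$.

\subsection{The Carlitz module and the determinant}

\begin{prop}[\cite{Hay74}]\label{hayes}
Let $C$ be the Carlitz module, $C_T=T+\tau$. For every $a$, the character $\bar\rho_{C,a}:G_F\to(A/a)^*$ is surjective.
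\end{prop}

\begin{prop}[{Weil pairing; \cite{Hei04}, \cite[Theorem 3.7.1]{Pa23}}]\label{weil}
Let $\varphi_T=T+g_1\tau+\dots+g_r\tau^r$ define a Drinfeld module of rank $r$ over $F$, and put $\psi_T=T+(-1)^{r-1}g_r\tau$. Then $\det\circ\bar\rho_{\varphi,a}=\bar\rho_{\psi,a}$ for every $a$.
\end{prop}

For $\varphi=\phi$ we get $\psi_T=T+T^{q-1}\tau$. Since $T\psi_T(x)=C_T(Tx)$, the modules $\psi$ and $C$ are isomorphic over $F$. This gives the following.

\begin{cor}\label{det}
If $\bar\rho_{\phi,a}(G_F)$ contains $\SL(\phi[a])$, then $\bar\rho_{\phi,a}$ is surjective.
\end{cor}

\subsection{A valuation above $T$}

Fix an extension $v$ of the $T$-adic valuation to $\Falg$, with $v(T)=1$. Let $\cO$ be its valuation ring, $\fm$ the maximal ideal, and $I_T\subset G_F$ the inertia group. The elements of $I_T$ preserve $v$ and act trivially on $\cO/\fm$. A bar over an element or a polynomial denotes reduction modulo $\fm$.

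\begin{lem}\label{val}\
\begin{enumerate}
\item[\rm(i)] Let $f\in\cO[x]$ with $\bar f\neq0$. Then $\bar f$ is a nonzero constant times $\prod(x-\bar\alpha)$, where $\alpha$ runs, with multiplicity, over the roots of $f$ in $\cO$.
\item[\rm(ii)] Let $x\in\Fsep$ have valuation $\pm1/N$, where $N$ is a positive integer. Then the $I_T$-orbit of $x$ has at least $N$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $f=c\prod(x-\alpha)\prod(1-x/\beta)$, where $\beta$ runs over the roots outside $\cO$. The polynomial $f/c$ lies in $\cO[x]$ and reduces to $\prod(x-\bar\alpha)$. Both $f$ and $f/c$ have nonzero reduction, so $c$ is a unit.

(ii) If the orbit has $s$ elements, their product has valuation $\pm s/N$. This product lies in the inertia field $(\Fsep)^{I_T}$, whose value group is $\mathbb Z$. Hence $N$ divides $s$.
\end{proof}

\section{Image of the inertia group at $T$}

Define
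$$W_a=\phi[a]\cap\cO.$$
This is an $I_T$-stable $A$-submodule of $\phi[a]$. Let $a=\sum c_iT^i$ have degree $n$. Since $\phi_T(x)$ reduces to $x^Q$, we have
\begin{equation}\label{red}
\bar\phi_a(x)=c_0x+c_1x^Q+\dots+x^{Q^n}.
\end{equation}
Lemma \ref{val}(i) therefore gives $|W_a|=Q^n$.

\begin{lem}\label{orbit}
Suppose $n=\deg a\geqslant1$. There is a point $z\in\phi[a]$ such that
\begin{enumerate}
\item[\rm(i)] $\phi[a]/W_a$ is free of rank one over $A/a$, generated by the class of $z$;
\item[\rm(ii)] the $I_T$-orbit of $z$ is $z+W_a$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geqslant0$ put $\pi_i=T^{1/Q^i}\in\fm$. These elements are fixed by $G_F$. For $i\geqslant1$ set
$$f_i(y)=\pi_{i-1}\,\phi_T(y/\pi_i)=T\pi_i^{Q-1}y+y^Q+\varepsilon\,(T/\pi_{i-1})^{q-1}y^{qQ}\in\cO[y].$$
Then $\bar f_1=y^Q+\varepsilon y^{qQ}$, and $\bar f_i=y^Q$ for $i\geqslant2$. For $0\leqslant m\leqslant n$ we have
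$$\pi_{n-m}\,\phi_{T^m}(y/\pi_n)=f_{n-m+1}\circ\dots\circ f_n(y),$$
the empty composition being $y$. Adding terms of lower degree to $T^m$ does not change the reduction of the left side, because $\pi_{n-m}/\pi_{n-j}\in\fm$ for $j<m$. So for every monic $b$ of degree $m\leqslant n$, we have in $\cO[y]$
\begin{equation}\label{scaled}
\pi_{n-m}\,\phi_b(y/\pi_n)\equiv
\begin{cases}
y^{Q^m}&\text{if }m<n,\\
y^{Q^n}+\varepsilon y^{qQ^n}&\text{if }m=n
\end{cases}
\pmod{\fm}.
\end{equation}

Apply Lemma \ref{val}(i) to this polynomial with $b=a$. Its roots are the elements $\pi_nx$ with $x\in\phi[a]$, and they are simple. The reduction vanishes to order $Q^n$ at $0$, so exactly $Q^n$ of them lie in $\fm$. The $Q^n$ points of $W_a$ account for all of these, that is,
\begin{equation}\label{gap}
W_a=\{x\in\phi[a]:\pi_nx\in\fm\}.
\end{equation}
The reduction also has a nonzero root, so there is $z\in\phi[a]$ such that $\pi_nz$ is a unit.

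(i) If $b$ is monic of degree $m<n$, then $\pi_{n-m}\phi_b(z)$ is a unit by \eqref{scaled}, so $\phi_b(z)\notin W_a$. Thus the class of $z$ in $\phi[a]/W_a$ has annihilator $(a)$. It is a generator because $|\phi[a]/W_a|=q^{rn}/Q^n=|A/a|$.

(ii) For $\sigma\in I_T$ we have $\pi_n(\sigma z-z)=\sigma(\pi_nz)-\pi_nz\in\fm$. By \eqref{gap}, the orbit of $z$ lies in $z+W_a$. Since $v(z)=-1/Q^n$, Lemma \ref{val}(ii) shows that the orbit has at least $Q^n=|W_a|$ elements.
\end{proof}

In particular, $I_T$ acts trivially on $\phi[a]/W_a$. Let
$$U_a=\{u\in\GL(\phi[a]): u\text{ is the identity on }W_a\text{ and on }\phi[a]/W_a\}$$
be the group of transvections with axis $W_a$. By Lemma \ref{orbit}(i), $\phi[a]$ is the direct sum of $W_a$ and the free module $(A/a)z$. Hence
\begin{equation}\label{iso}
U_a\longrightarrow W_a,\qquad u\longmapsto uz-z
\end{equation}
is an isomorphism of groups, and $U_a$ is abelian.

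\subsection{The case when $a$ is prime to $T$}

\begin{prop}\label{primetoT}
If $a$ is nonconstant and prime to $T$, then $\bar\rho_{\phi,a}(I_T)=U_a$.
\end{prop}

\begin{proof}
Here $c_0\neq0$, so the polynomial \eqref{red} is separable. By Lemma \ref{val}(i), reduction is injective on $W_a$, and hence $I_T$ fixes $W_a$ pointwise. Thus $\bar\rho_{\phi,a}(I_T)\subseteq U_a$. Equality follows from \eqref{iso} and Lemma \ref{orbit}(ii).
\end{proof}

\subsection{The case when $a$ is a power of $T$}

\begin{prop}\label{powerofT}
If $a=T^k$ with $k\geqslant1$, then $\bar\rho_{\phi,a}([I_T,I_T])\supseteq U_a$.
\end{prop}

\begin{proof}
We first find $\sigma\in I_T$ acting on $W_a$ as the scalar $\zeta$. Every nonzero $w\in W_T$ satisfies
$$w^{Q-1}\bigl(1+\varepsilon T^{q-1}w^{(q-1)Q}\bigr)=-T,$$
and so has valuation $1/(Q-1)$. By Lemma \ref{val}(ii), $I_T$ is transitive on these $Q-1$ points. Fix one of them, $w_0$, and choose $\sigma_0\in I_T$ with $\sigma_0w_0=\zeta w_0$. For any $w\in W_T$ we have $w/w_0\in\cO$, whence
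$$\frac{\sigma_0w-\zeta w}{\zeta w_0}=\sigma_0\Bigl(\frac w{w_0}\Bigr)-\frac w{w_0}\in\fm.$$
The point $\sigma_0w-\zeta w\in W_T$ thus has valuation greater than $1/(Q-1)$, so it is zero. The $A$-linear map $\sigma_0-\zeta$ therefore kills $W_T$. Since $\phi_{T^{j-1}}(W_{T^j})\subseteq W_T$, it sends $W_{T^j}$ into $W_{T^{j-1}}$ for each $j\geqslant1$. It follows that $(\sigma_0-\zeta)^{q^k}=\sigma_0^{q^k}-\zeta$ kills $W_a$. We take $\sigma=\sigma_0^{q^k}$.

Lemma \ref{orbit} remains true if $z$ is replaced by any point of $z+W_a$. After replacing it by $z+(1-\zeta)^{-1}(\sigma z-z)$, we may assume that $\sigma z=z$. Given $w\in W_a$, choose $g\in I_T$ with $gz=z+w$. Then $g\sigma g^{-1}$ fixes $z+w$ and acts on $W_a$ as $\zeta$. The commutator $g\sigma g^{-1}\sigma^{-1}$ is therefore the identity on $W_a$, and it sends $z$ to $z+(1-\zeta)w$. Since $1-\zeta\in\F_q^*$, these commutators give every element of $U_a$ by \eqref{iso}.
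\end{proof}

\section{Some group theory}

Write $E_{ij}$ for the matrix units. Over a local ring, row reduction shows that $\SL_r$ is generated by the elementary matrices $1+cE_{ij}$, $i\neq j$. The same then holds over $A/a$, which is a finite product of local rings.

\begin{lem}\label{comm}
The commutator subgroup of $\GL_r(A/a)$ is $\SL_r(A/a)$.
\end{lem}

\begin{proof}
Let $D$ be diagonal, with $\zeta$ in position $i$ and $1$ elsewhere. For $j\neq i$,
$$D(1+cE_{ij})D^{-1}(1+cE_{ij})^{-1}=1+(\zeta-1)cE_{ij}.$$
As $\zeta-1$ is a unit, every elementary matrix is a commutator. Conversely, commutators have determinant $1$.
\end{proof}

\begin{lem}\label{gen}
Let $R=A/\ell^k$ with $k\geqslant 1$, let $V$ be a free $R$-module of rank $r$, and let $W$ be a submodule with $V/W\cong R$. Let $U\subseteq\GL(V)$ be the group acting trivially on $W$ and on $V/W$. If a subgroup $G\subseteq\GL(V)$ satisfies $\bigcap_{g\in G}gW=0$, then the group generated by the conjugates $gUg^{-1}$, $g\in G$, contains $\SL(V)$.
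\end{lem}

\begin{proof}
For each $g\in G$ choose a surjective linear form $\lambda_g:V\to R$ with kernel $gW$. If $x\in V$ satisfies $\lambda_g(x)\in\ell R$ for all $g$, then $\ell^{k-1}x\in\bigcap gW=0$, so $x\in\ell V$. Hence the forms $\lambda_g \bmod\ell$ span the dual of the vector space $V/\ell V$. Choose $g_1,\dots,g_r$ whose forms give a basis of this dual. The map
$$(\lambda_{g_1},\dots,\lambda_{g_r}):V\longrightarrow R^r$$
is invertible modulo $\ell$, so it is an isomorphism. In these coordinates, an elementary matrix $1+cE_{ij}$ preserves the $j$-th coordinate and fixes its kernel $g_jW$ pointwise. It therefore lies in $g_jUg_j^{-1}$.
\end{proof}

\section{A replacement for irreducibility}

\begin{prop}\label{global}
For every $a$ we have $\bigcap_{\sigma\in G_F}\sigma W_a=0$.
\end{prop}

\begin{proof}
Extend the absolute value $|f|=q^{\deg f}$ from $A$ to $\Falg$. Suppose $|y|\geqslant1$. Since $q-1\geqslant2$, the last term of $\phi_T(y)=Ty+y^Q+\varepsilon T^{q-1}y^{qQ}$ is strictly larger than the other two, so $|\phi_T(y)|>|y|$. This cannot happen for a point of largest absolute value in $\phi[a]$, because $\phi_T$ maps $\phi[a]$ to itself. Hence
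\begin{equation}\label{small}
|y|<1\quad\text{for all }y\in\phi[a].
\end{equation}

Now suppose the intersection contains a point $x\neq0$, and let $N\in F^*$ be the product of the distinct $G_F$-conjugates of $x$. They all lie in $W_a$, so $v(N)\geqslant0$. They are also integral over $A[1/T]$, since the leading coefficient of $\phi_a(x)$ is a unit of that ring. So $N\in A[1/T]$, and therefore $N$ is a nonzero element of $A$. This gives $|N|\geqslant1$, contradicting \eqref{small}.
\end{proof}

\section{Adelic surjectivity}

\begin{lem}\label{factor}
Let $a=db$, where $d=\ell^k$ with $k\geqslant1$ and $\ell\nmid b$. Regard $G=\bar\rho_{\phi,a}(G_F)$ as a subgroup of $\GL(\phi[d])\times\GL(\phi[b])$. If $G$ contains $U_d\times1$, then it contains $\SL(\phi[d])\times1$.
\end{lem}

\begin{proof}
Conjugating inside $G$, we see that $G$ contains $gU_dg^{-1}\times1$ for every $g\in\bar\rho_{\phi,d}(G_F)$. Now apply Lemma \ref{gen} to $W_d\subset\phi[d]$ and the group $\bar\rho_{\phi,d}(G_F)$. Its hypotheses hold by Lemma \ref{orbit}(i) and Proposition \ref{global}.
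\end{proof}

\subsection{Proof of the main theorem}

\begin{thmm}
For every prime power $q\geqslant3$ and every $r\geqslant2$, the Drinfeld module with $\phi_T=T+\tau^{r-1}+(-1)^{r-1}T^{q-1}\tau^r$ satisfies $\rho_\phi(G_F)=\GL_r(\widehat A)$.
\end{thmm}

\begin{proof}
Every monic polynomial divides one of the form $a=T^kb$, where $k\geqslant1$ and $b$ is nonconstant and prime to $T$. It suffices to prove that $\bar\rho_{\phi,a}$ is surjective for such $a$.

We begin at level $b$. Let $d$ be one of the prime powers in the factorization of $b$. Since $W_b=W_d\oplus W_{b/d}$, the group $U_d\times1$ lies in $U_b$, which equals $\bar\rho_{\phi,b}(I_T)$ by Proposition \ref{primetoT}. By Lemma \ref{factor}, the image of $\bar\rho_{\phi,b}$ contains $\SL(\phi[d])\times1$. As $d$ varies, these groups generate $\SL(\phi[b])$. So $\bar\rho_{\phi,b}$ is surjective by Corollary \ref{det}.

Now let $G=\bar\rho_{\phi,a}(G_F)\subseteq\GL(\phi[T^k])\times\GL(\phi[b])$. The group $[I_T,I_T]$ acts trivially on $\phi[b]$, because $U_b$ is abelian. Hence $G\supseteq U_{T^k}\times1$ by Proposition \ref{powerofT}, and Lemma \ref{factor} gives
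$$G\supseteq\SL(\phi[T^k])\times1.$$
The commutator subgroup $[G,G]$ lies in $\SL(\phi[T^k])\times\SL(\phi[b])$. It projects onto the second factor, by Lemma \ref{comm} and the surjectivity of $\bar\rho_{\phi,b}$. Therefore $G$ contains the whole product, which is $\SL(\phi[a])$. Corollary \ref{det} completes the proof.
\end{proof}

\begin{rem}\label{q2}
For $q=2$ the same formula gives $\phi_T(1)=T+1+T=1$. Then $1$ is a nonzero $F$-rational point of $\phi[T-1]$, so $\bar\rho_{\phi,T-1}$ is not surjective for any $r\geqslant2$. Thus $\rho_\phi$ is surjective exactly when $q\geqslant3$.
\end{rem}

\end{document}
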